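# The Clifford theorem for real algebraic curves, and Huisman's conjecture on unramified curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Clifford theorem for all real algebraic curves. Huisman's inequality $\dim|D|\le\frac12(\deg D-\delta(D))$ holds for every special divisor on every non-separating curve. On a separating curve it can fail only by one, and only if $\dim|D|$ is odd and $D$ has odd degree on every real component. We also answer Monnier's question on very special pencils, in the negative. The method shows that vastly real linear systems of dimension at least three exist only on $M$-curves, as asked by Kummer and Sinn, and extends Clifford's theorem to real-linear Cauchy–Riemann operators. Finally, we prove Huisman's 2003 conjecture that an unramified real curve in an even-dimensional projective space is a form of the rational normal curve.

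## 1. Introduction

A *real curve* $X$ is a smooth, projective, geometrically integral curve over $\mathbb R$. Let $g$ be its genus and $s\ge0$ the number of components of $X(\mathbb R)$. The curve is an *$M$-curve* if $s=g+1$. It is *separating* if $X(\mathbb C)\setminus X(\mathbb R)$ is disconnected. Divisors, line bundles and sections on $X$ are real unless stated otherwise.

The parity of the degree of a divisor $D$ on a component of $X(\mathbb R)$ depends only on the class of $D$. Let $\delta(D)$ be the number of components on which this degree is odd. The canonical class $K$ is even on every component, so $\delta(K-D)=\delta(D)$. An effective divisor $D$ is *special* if $h^0(K-D)>0$.

### Previous results

Let $D$ be special, of degree $d$ and dimension $r=\dim|D|$. Clifford's theorem says that $r\le d/2$. Huisman [H1] proved, for $s\ge g$, the stronger inequality
$$r\le\tfrac12\,(d-\delta(D)).\tag{H}$$
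Monnier found that (H) can fail, and called the special divisors violating it *very special* [M1, M2, M3].

For a very special divisor, the best general bound was $d-2r\ge(s-2)/2$, improved to $(s+1)/2$ for curves of gonality at least $5$ [M1, M3]. Monnier showed that $X$ is separating, $\delta(D)=s$, and (H) fails by exactly one, when the real and complex gonalities agree and are at most $4$ [M3]. He also described the very special systems whose associated map is not birational [M2].

When $s\le4$ or $s\ge g-4$, he proved that a curve with a very special divisor has a very special pencil. He asked whether, for all $s$, such a curve is $s$-gonal with a very special pencil. As he noted, this would confine very special divisors to separating curves [M3, §4].

### New results

Our main theorem has no hypothesis on the topology, the gonality or the linear system.

**Theorem A (real Clifford theorem).** *Let $D$ be a special divisor of degree $d$ and dimension $r$ on a real curve $X$. Then (H) holds, unless all of the following are true:*

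1. *$X$ is separating and $\delta(D)=s$;*
2. *$r$ is odd and $r=\frac12(d-s)+1$;*
3. *$|D|$ and $|K-D|$ are base point free.*

Thus every very special divisor satisfies $d-2r=s-2$. Proposition 5 shows that the theorem is sharp and lists exactly the topological types on which (H) can fail.

The consequence that Monnier sought is therefore true. His question itself has a negative answer.

**Theorem B.** *There is a real curve with $g=10$ and $s=5$ which has a very special divisor but no pencil of degree at most $5$, even over $\mathbb C$. In particular, it has no very special pencil.*

By Monnier's results, these values of $g$ and $s$ are the smallest possible.

Theorem A rests on a topological principle for forcing zeros of sections, which has two further consequences.

A linear system of dimension $2k+1$ is *vastly real* if each of its real divisors contains at most $2k$ non-real points. Kummer and Sinn [KS] showed that these systems govern the hyperbolicity of secant varieties, and constructed them on $M$-curves. For $k=1$ they deduced from work of Mikhalkin and Orevkov that no other curves carry them. They left $k\ge2$ open, and it is still open in [AKP, Remark 6.8].

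**Theorem C.** *A real curve with a vastly real linear system of dimension $2k+1\ge3$ is an $M$-curve.*

A *real-linear Cauchy–Riemann operator* on a complex line bundle is locally of the form $f\mapsto \partial f/\partial\bar z+af+b\bar f$, with $a,b$ smooth. Such operators govern the deformations of pseudoholomorphic curves in dimension four. Their kernels are only real vector spaces, so the usual proofs of Clifford's theorem do not apply.

**Theorem D.** *Let $\mathbf D$ be a real-linear Cauchy–Riemann operator on a line bundle of degree $m$ over a closed connected Riemann surface of genus $p$. If $0\le m\le2p-2$, then*
$$\dim_{\mathbb R}\ker\mathbf D\le2\lfloor m/2\rfloor+2 .$$
*This is sharp for all such $m$ and $p$.*

The bound supplied by the theory of automatic transversality is $\min(2m+2,\,2p)$; see [W, Theorem 1].

Our last result also forces special real divisors, by a different argument. A nondegenerate real curve $X\subset\mathbb P^n$ is *unramified* if $\deg\big(H\cdot X-(H\cdot X)_{\rm red}\big)\le n-1$ for every real hyperplane $H$. Huisman conjectured that for even $n\ge4$ such a curve becomes a rational normal curve over $\mathbb C$ [H2, Conjecture 4.6]. He proved this for certain nonspecial curves with many real components, and Kummer and Manevich proved it for generic curves of odd degree (see [KM]). The case $n=2$ follows from Klein's formula. Huisman's companion conjecture for odd $n$ is false [KM].

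**Theorem E.** *Let $X\subset\mathbb P^{2k}$, $k\ge1$, be a nondegenerate real curve such that $X_{\mathbb C}$ is not a rational normal curve. Then some real hyperplane meets $X$ with multiplicity at least $2k+1$ at a real point, or with multiplicity at least $k+1$ at each of two conjugate points. In particular, Huisman's conjecture holds in every even dimension.*

## 2. Forcing zeros

The idea behind (H) is to force zeros cheaply. One real linear condition gives a zero on an even real component, and parity gives a second zero for free. This works well when there are many real components. We show that the cross-caps and handles of $X(\mathbb C)/\mathrm{conj}$ work equally well, once linear algebra is replaced by the Borsuk–Ulam theorem. (Sévennec [S] used that theorem, in a different way, to bound eigenvalue multiplicities on surfaces.)

Let $Y$ be a closed connected Riemann surface and $L$ a complex line bundle on $Y$. Let $V$ be a finite-dimensional **real** vector space of sections annihilated by a real-linear Cauchy–Riemann operator. Except in Theorem D, the sections will simply be holomorphic. Let $S$ be the unit sphere of $V$ for some inner product.

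We use two standard facts.

* A nonzero $\sigma\in V$ has isolated zeros. In a holomorphic coordinate centred at a zero, $\sigma=cz^j+O(|z|^{j+1})$ with $c\ne0$ and $j\ge1$. For non-holomorphic sections this follows from the similarity principle [MS, §2.3].
* Consequently $\operatorname{div}\sigma$ is effective of degree $\deg L$, and it depends continuously on $\sigma\in S$, by stability of winding numbers.

Zeros are counted with multiplicity. A map $F$ on a symmetric subset of $S$ is *odd* if $F(-\sigma)=-F(\sigma)$. A *handle* is a compact subsurface $T\subset Y$ diffeomorphic to a torus minus an open disc.

**Lemma 1.** *Suppose $\dim V\ge3$, and let $T$ be a handle. The set*
$$U_T=\{\sigma\in S:\ \sigma\text{ has at most one zero in }T\}$$
*is open and admits a continuous odd map to $\mathbb C\setminus\{0\}$.*

*Proof.* The number of zeros in a closed set is upper semicontinuous, so $U_T$ is open.

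Let $G=\mathbb R^2/\mathbb Z^2$. Choose a diffeomorphism from the interior of $T$ onto $G\setminus\{0\}$, and extend it by $0$ to a continuous map $q:Y\to G$. Fix an interior point $x$ of $T$, a holomorphic coordinate $z$ centred at $x$, and a trivialization of $L$ near $x$. Identify the universal cover $\mathbb R^2$ of $G$ with $\mathbb C$ by the real-linear isomorphism for which
$$q(z)=q(x)+z+O(|z|^2).$$

Using the group law of $G$, define a continuous map on the real projective space $\mathbb P(V)$ by
$$\Psi:\mathbb P(V)\to G,\qquad \Psi(\sigma)=\sum_{y\in Y}\operatorname{ord}_y(\sigma)\,q(y).$$
Since $\pi_1(\mathbb P(V))=\mathbb Z/2$ and $\pi_1(G)$ is torsion free, $\Psi$ lifts to a continuous map $\psi:\mathbb P(V)\to\mathbb C$. We regard $\psi$ as an even function on $S$.

Let $\Theta$ be an entire function whose zeros are simple and are exactly the points of $\mathbb C$ lying over $q(x)$. For $\sigma\in U_T$, either $\sigma$ has no zero in $T$ and $\Psi(\sigma)=0$, or $\Psi(\sigma)$ is the image under $q$ of its unique zero in $T$. Hence, on $U_T$,
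$$\Theta(\psi(\sigma))=0\iff\sigma(x)=0 .$$
Let $Z\subset U_T$ be this common zero set. On $U_T\setminus Z$ the function
$$F(\sigma)=\frac{\sigma(x)}{\Theta(\psi(\sigma))}$$
is continuous, odd and nowhere zero. It remains to extend it across $Z$.

Let $\sigma_0\in Z$. Its zero at $x$ is simple, so $d\sigma_0$ at $x$ is multiplication by a complex number $c(\sigma_0)\ne0$. As $\sigma\to\sigma_0$ in $U_T\setminus Z$, the unique zero of $\sigma$ in $T$ has a coordinate $\zeta\neq0$ which tends to $0$. Convergence in $V$ implies $C^1$ convergence, so
$$\sigma(x)=\sigma(0)-\sigma(\zeta)=-c(\sigma_0)\,\zeta+o(|\zeta|).$$
By continuity of the lift,
$$\psi(\sigma)=\psi(\sigma_0)+\zeta+O(|\zeta|^2).$$
Therefore
$$F(\sigma)\longrightarrow-\frac{c(\sigma_0)}{\Theta'(\psi(\sigma_0))}.$$
The right side is a continuous, odd, nowhere zero function of $\sigma_0\in Z$. Taking it as the definition of $F$ on $Z$ gives the required map. ∎

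Now let $Y=X(\mathbb C)$ for a real curve $X$, and let $V\subset H^0(X,L)$ consist of real sections. An *invariant circle* is an embedded circle $C\subset X(\mathbb C)$ with $\bar C=C$. Components of $X(\mathbb R)$ are examples.

**Lemma 2.** *For an invariant circle $C$, the open set $U_C=\{\sigma\in S:\sigma\text{ has no zero on }C\}$ admits a continuous odd map to $\{\pm1\}$.*

*Proof.* Choose a path $\gamma:[0,1]\to C$ with $\gamma(1)=\overline{\gamma(0)}$. Choose a nowhere zero section $e$ of $\gamma^*L$ with $e(1)=\overline{e(0)}$. For $\sigma\in U_C$ write $\sigma(\gamma(t))=f(t)e(t)$. Since $\sigma$ is real, $f(1)=\overline{f(0)}$.

If $\theta$ is a continuous argument of $f$, then $\theta(0)+\theta(1)\in2\pi\mathbb Z$. So
$$\exp\big(\tfrac i2(\theta(0)+\theta(1))\big)\in\{\pm1\}.$$
This sign is unchanged when $2\pi$ is added to $\theta$, and it depends continuously on $\sigma$. Replacing $\sigma$ by $-\sigma$ adds $\pi$ to $\theta$ and reverses the sign. ∎

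**Proposition 3.** *Suppose we are given $b\ge0$ handles and, in the case of a real curve, $a\ge0$ invariant circles (otherwise put $a=0$). If $\dim V>a+2b$, then some nonzero $\sigma\in V$ has a zero on each of the circles and at least two zeros in each of the handles.*

*Proof.* Otherwise the corresponding sets $U_C$ and $U_T$ cover $S$. Let $F_j$ be the odd maps given by Lemmas 1 and 2. Lemma 1 applies because $\dim V\ge3$ when $b>0$.

Take a partition of unity $(\rho_j)$ subordinate to this cover, and make it even by averaging. The functions $\rho_jF_j$, extended by zero, form a continuous odd map $S\to\mathbb R^{a}\times\mathbb C^b$ with no zero. Since $\dim S\ge a+2b$, this contradicts the Borsuk–Ulam theorem. ∎

## 3. The real Clifford theorem

The quotient $\Sigma=X(\mathbb C)/\mathrm{conj}$ is a compact connected surface with $s$ boundary circles and Euler characteristic $1-g$. It is orientable exactly when $X$ is separating. The classification of surfaces gives two cases.

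* **$X$ is non-separating.** Then $\Sigma$ has $g+1-s\ge1$ cross-caps, so its interior contains that many disjoint one-sided circles. The map $X(\mathbb C)\setminus X(\mathbb R)\to\operatorname{int}\Sigma$ is the orientation cover. These circles therefore lift to $g+1-s$ disjoint invariant circles without real points.
* **$X$ is separating.** Then each half of $X(\mathbb C)\setminus X(\mathbb R)$ has genus $p=(g+1-s)/2$, and so contains $p$ disjoint handles.

Call a divisor $D$ *fully odd* if $X$ is separating and $\delta(D)=s$.

**Lemma 4.** *Let $D$ be effective, and put $\delta=\delta(D)$. Let $k$ be an integer with*
$$0\le k\le\min(\dim|D|,\ g+1-\delta).$$
*If $D$ is fully odd, assume that $k$ is even. Then $\deg D\ge\delta+2k$.*

*Proof.* Let $V=H^0(X,\mathcal O(D))$, so that $\dim V>k$. Every nonzero section has a zero on each of the $\delta$ odd components. A section with a zero on an even component has at least two zeros there, by parity. The same holds on an invariant circle without real points, by conjugation.

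Suppose $X$ is non-separating. The $s-\delta$ even components and the $g+1-s$ circles above form $g+1-\delta$ disjoint invariant circles, all disjoint from the odd components. Apply Proposition 3 to $k$ of them. The resulting section has at least $\delta+2k$ zeros.

Suppose $X$ is separating. Then $g+1-\delta=(s-\delta)+2p$, and either $k$ is even or $s-\delta\ge1$. So we can write $k=a+2b$ with $0\le a\le s-\delta$ and $0\le b\le p$. Apply Proposition 3 to $a$ even components and $b$ disjoint handles in one half. The resulting section also has two zeros in each conjugate handle. It therefore has at least $\delta+2a+4b=\delta+2k$ zeros. ∎

**Proof of Theorem A.** Write $\delta=\delta(D)$ and $d=\delta+2m$, where $m\ge0$ is an integer. Inequality (H) says that $r\le m$.

The class $K-D$ is effective and odd on $\delta$ components. Hence $2g-2-d\ge\delta$, that is,
$$m+2\le g+1-\delta.\tag{1}$$

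Suppose $r\ge m+1$. If Lemma 4 applied with $k=m+1$, it would give $d\ge\delta+2m+2$, which is false. In view of (1), the only hypothesis that can fail is the parity condition. So $D$ is fully odd and $m+1$ is odd.

If $r\ge m+2$, then Lemma 4 applies with the even number $k=m+2$, again by (1), and gives a contradiction. Thus $r=m+1$. This proves statements 1 and 2 for every very special divisor.

Suppose a closed point $P$ is a base point of $|D|$. Then $D-P$ is special of dimension $r$.

* If $P$ is real, then $D-P$ has degree $d-1$ and $\delta(D-P)=s-1$. It is very special, contrary to statement 1.
* If $P$ is non-real, then $D-P$ has degree $d-2$ and $\delta(D-P)=s$. It violates (H) by two, contrary to statement 2.

So every very special system is base point free. Finally, Riemann–Roch gives
$$\deg(K-D)-2\dim|K-D|=d-2r.$$
Hence $|K-D|$ is also very special, and therefore base point free. ∎

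The *topological type* of $X$ consists of $g$, $s$, and whether $X$ is separating.

**Proposition 5 (sharpness).**

*(a) Fix a non-separating type with $g\ge2$. Let $0\le\delta\le s$, and let $d\equiv\delta\pmod2$ satisfy $\delta\le d\le2g-2-\delta$. Then some curve of this type has a special divisor with invariants $d,\delta$ and equality in (H).*

*(b) A topological type contains a curve with a very special divisor if and only if it is separating and $2\le s\le g-1$. For each $s\ge2$, every odd dimension $r\geq 1$ occurs.*

*Proof.* (a) Take $y^2=f(x)$, where $f$ is squarefree of degree $2g+2$, with negative leading coefficient and exactly $2s\le2g$ real roots. This curve is non-separating with $s$ real components. Let $A$ be a fibre of $x$ consisting of two conjugate points, and put $m=(d-\delta)/2$. Choose $P_1,\dots,P_\delta$ on distinct real components.

The divisor $mA+\sum P_i$ is special, because $K\sim(g-1)A$ and $m+\delta\le g-1$. Its dimension is at least $m$, hence exactly $m$ by Theorem A.

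(b) By Theorem A the type must be separating, so $s\equiv g+1\pmod 2$. Clifford's theorem gives $s-2=d-2r\ge0$, and (1) gives $s\le g-1$.

Conversely, let $s\ge2$ and $p\ge1$. Take a connected $s$-sheeted cover of the closed upper hemisphere with $2(s-1+p)$ simple interior branch points and trivial boundary monodromy. To obtain one, choose $s-1+p$ transpositions generating the symmetric group and use each twice in succession. The cover has genus $p$ and $s$ boundary circles.

Its double is a separating curve of genus $g=2p+s-1$, with a real map of degree $s$ to $\mathbb P^1$. A real fibre $E$ has $\deg E=\delta(E)=s<g$ and $\dim|E|\ge1$, so it is very special. By Theorem A, $\dim|E|=1$. Then $|K-E|$ is very special of dimension $g-s=2p-1$. ∎

## 4. A very special divisor without a very special pencil

**Proof of Theorem B.** Identify $\mathbb R^4$ with $\mathbb C^2$ and put
$$P(z,w)=z^2\bar z-zw\bar w-\tfrac12\,\bar z w^2 .$$
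This is a homogeneous form of the classical equation of a binary gravitational lens with five images. Its real and imaginary parts are real cubic forms on $\mathbb R^4$.

Since $P(\lambda z,\lambda w)=\lambda^2\bar\lambda\,P(z,w)$, the zero set of $P$ is a union of complex lines through the origin. The line $w=0$ is not among them. For $z=u+iv$ we have
$$P(z,1)=u\,(u^2+v^2-\tfrac32)+i\,v\,(u^2+v^2-\tfrac12).$$
This has exactly five zeros:
$$(0,0),\qquad(\pm\sqrt{3/2},\,0),\qquad(0,\,\pm\sqrt{1/2}).$$
The Jacobian matrices there are $\operatorname{diag}(-\frac32,-\frac12)$, $\operatorname{diag}(3,1)$ and $\operatorname{diag}(-1,1)$ respectively, and all are invertible. Hence the real loci of the cubics $\operatorname{Re}P=0$ and $\operatorname{Im}P=0$ meet transversally in five disjoint lines of $\mathbb{RP}^3$.

Perturb the two real cubics slightly and generically. Their intersection $X$ is then a smooth, geometrically connected curve of degree $9$ and genus $10$, with $K\sim2H$ for a plane section $H$. By transversality and compactness, $X(\mathbb R)$ is isotopic to the five lines. Thus $s=\delta(H)=5$. The divisor $H$ is special and
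$$\dim|H|=3>\tfrac12(9-5),$$
so $H$ is very special.

It is classical that such a complete intersection has no complex pencil of degree at most $5$; we recall the argument. A general member of the moving part of such a pencil would consist of at most five distinct points. By Riemann–Roch they would fail to impose independent conditions on $H^0(K)$, hence on quadrics.

Up to five points of $\mathbb P^3$, no four collinear, do impose independent conditions on quadrics: each is separated from the others by a pair of planes. So four of our points would lie on a line. That line would lie on both cubics, hence in $X_{\mathbb C}$, which is impossible.

By Theorem A, a very special pencil on $X$ would have degree $s=5$. So there is none. ∎

Theorem A also supplies a correct replacement for the gonality statement in Monnier's question.

**Corollary 6.** *If $X$ has a very special divisor, then $X_{\mathbb C}$ has gonality at most $s+1$. The curve of Theorem B attains this bound.*

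*Proof.* A very special divisor has $h^0\ge2$, $h^1\ge2$ and Clifford index $d-2r=s-2$. For $g\ge4$, the gonality is at most the Clifford index of the curve plus $3$, by Coppens and Martens [CM]. For $g\le3$, the gonality is at most $3\le s+1$. ∎

## 5. Vastly real systems and Cauchy–Riemann operators

**Proof of Theorem C.** Let $V\subset H^0(X,L)$, of dimension $2k+2$, define a vastly real system with $k\ge1$.

We first check that the bound of $2k$ non-real zeros also holds with multiplicities. There is no non-real base point, since otherwise we could impose $k$ further conjugate pairs of zeros. By Bertini's theorem, the non-real zeros of a general section are therefore simple. Having more than $2k$ non-real zeros with multiplicity is an open condition, so no nonzero section has this property.

For $0\le j\le k$, impose $j$ conjugate pairs of zeros and subtract them from the divisor class. This gives a space $V^{(j)}$ of real sections of dimension at least $2(k-j)+2$. Its nonzero members have at most $2(k-j)$ non-real zeros.

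If $X$ is non-separating, it has an invariant circle without real points. By Proposition 3, some nonzero member of $V^{(k)}$ has a zero on this circle. This is impossible, since members of $V^{(k)}$ have no non-real zeros.

If $X$ is separating but not an $M$-curve, one half contains a handle. By Proposition 3, some nonzero member of $V^{(k-1)}$ has two zeros in this handle, and hence at least four non-real zeros. This is also impossible. ∎

**Proof of Theorem D.** Put $b=\lfloor m/2\rfloor+1$. Since $b\le p$, the surface contains $b$ disjoint handles. If $\dim\ker\mathbf D>2b$, Proposition 3 gives a nonzero solution with at least $2b>m$ zeros. This is impossible in a bundle of degree $m$.

Equality holds for the operator $\bar\partial$ on a hyperelliptic curve, with the line bundle $\lfloor m/2\rfloor\,g^1_2$, twisted by a point if $m$ is odd. For $p=1$, take the trivial bundle. ∎

## 6. Unramified curves

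We extend Viro's proof of Klein's formula [V] to even-dimensional projective spaces. Let $\chi$ denote the compactly supported Euler characteristic of semialgebraic sets. It is additive, and integration of constructible functions against $\chi$ satisfies Fubini's theorem [V]. For a real vector space $W$, the number $\chi(\mathbb P(W))$ is $1$ if $\dim W$ is odd and $0$ if $\dim W$ is even.

Let $L$ have degree $d$, and let $V\subset H^0(X,L)$ have dimension $n+1$, where $n=2k\ge2$. For $y\in X(\mathbb C)$ put
$$V_j(y)=\{\sigma\in V:\operatorname{ord}_y\sigma\ge j\},\qquad
\varphi(y)=\#\{j\ge1:\dim_{\mathbb R}V_j(y)\text{ is odd}\}.$$
The function $\varphi$ is semialgebraically constructible on the real surface $X(\mathbb C)$.

**Lemma 7 (Klein's formula in even dimension).**
$$\int_{X(\mathbb C)}(\varphi-k)\,d\chi=d+n(g-1).$$

*Proof.* Integrate the function $\operatorname{ord}_y\sigma$ over $\mathbb P(V)\times X(\mathbb C)$. Integrating first in $y$ gives the total $d\cdot\chi(\mathbb P(V))=d$. On the other hand, for fixed $y$, the integral over $\sigma$ is
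$$\sum_{j\ge1}\chi(\mathbb P(V_j(y)))=\varphi(y).$$
So $\int\varphi\,d\chi=d$. Now subtract $k\,\chi(X(\mathbb C))=k(2-2g)$. ∎

For a smooth plane curve, this says that the number of real flexes plus twice the number of real lines tangent at conjugate points is $d(d-2)$, with multiplicities. In higher dimension $\varphi-k$ can be negative. Since $\chi$ can be negative too, we must control the set on which this happens.

**Proof of Theorem E.** Let $V$ be the space of real linear forms, restricted to $X$. Suppose that no hyperplane as in the theorem exists. This means that
$$V_{n+1}(y)=0\ \text{ for real }y,\qquad V_{k+1}(y)=0\ \text{ for non-real }y.\tag{2}$$
We show that $\varphi\le k$ everywhere, with equality outside a finite set.

*Step 1: real points.* At a real point, $\dim V_j(y)$ drops by at most one when $j$ increases by one. By (2), $\dim V_j(y)=n+1-j$ for $0\le j\le n+1$. Hence $\varphi(y)=k$.

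*Step 2: non-real points.* Here (2) gives $\varphi(y)\le k$ directly. Choose a local coordinate and a holomorphic trivialization of $L$, and define $e_i(y)\in V_{\mathbb C}^*$ by $e_i(y)(\sigma)=\sigma^{(i)}(y)$. Put
$$O_j(y)=\langle e_0(y),\dots,e_{j-1}(y)\rangle .$$
This space does not depend on the choices, and $V_j(y)\otimes\mathbb C$ is the annihilator of $O_j(y)+\overline{O_j(y)}$.

By (2), the space $O_{k+1}(y)+\overline{O_{k+1}(y)}$ has dimension $2k+1$. It follows that $e_0(y),\dots,e_k(y)$ are independent, and that
$$\ell(y)=O_{k+1}(y)\cap\overline{O_{k+1}(y)}$$
has dimension one. The line $\ell(y)$ is invariant under conjugation and depends smoothly on $y$.

Let $B$ be the semialgebraic set of non-real $y$ with $O_k(y)\cap\overline{O_k(y)}\ne0$. For non-real $y\notin B$ we have $\dim V_j(y)=2k+1-2j$ for all $j\le k$. So $\varphi(y)=k$ there.

*Step 3: $B$ is finite.* Otherwise $B$ contains a smooth nonconstant arc $y(t)$, which we may take inside a coordinate chart. Choose a real generator $v(t)$ of $\ell(y(t))$, depending smoothly on $t$. Since $y(t)\in B$, we have $\ell(y(t))\subset O_k(y(t))$. So
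$$v(t)=\sum_{i<k}a_i(t)\,e_i(y(t))$$
with smooth coefficients $a_i$.

Since $e_i'=e_{i+1}$, the derivative $v'(t)$ lies in $O_{k+1}(y(t))$. It is real, so it lies in $\ell(y(t))$ and is proportional to $v(t)$. Thus the line $\ell(y(t))$ is constant. Let $W\subset V_{\mathbb C}$ be its annihilator, a fixed subspace of dimension $n$.

For each $t$, some nonzero $\sigma\in V_{\mathbb C}$ vanishes to order at least $n$ at $y(t)$, because $\dim V_{\mathbb C}=n+1$. This section is annihilated by $O_k(y(t))$, so it belongs to $W$. The Wronskian of a basis of $W$ therefore vanishes along the arc, hence identically. This is impossible for linearly independent holomorphic functions.

*Step 4: conclusion.* By Lemma 7 and the three steps above,
$$d+n(g-1)=\sum_{y\in B}(\varphi(y)-k)\le0 .$$
A nondegenerate curve in $\mathbb P^n$ has $d\ge n$. Hence $g=0$ and $d=n$, so $X_{\mathbb C}$ is a rational normal curve, contrary to the hypothesis.

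Finally, a hyperplane $H$ of either kind in the theorem satisfies $\deg\big(H\cdot X-(H\cdot X)_{\rm red}\big)\ge2k=n$. An unramified curve has no such hyperplane, and Huisman's conjecture follows. ∎
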